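\documentclass[12pt,draftclsnofoot,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sym}{\mathrm{Sym}^2}

\begin{document}

\title{Exact Degrees of Freedom of MIMO Multiway Relay Channels by Differential Signal Alignment}
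\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum degrees of freedom (DoF) of the MIMO multiway relay channel in which the users of $L$ clusters, with $K$ users each, exchange pairwise messages through one relay. Every user has $M$ antennas and the relay has $N$. For $L=1$ this is the $K$-user MIMO Y channel, whose DoF has been an open problem for $2+\frac{4}{K(K-1)}<\frac NM<K-2$. We introduce a scheme in which the users send polynomials in the channel coefficients together with their formal partial derivatives. By the product rule, the relay then observes network-coded symbols that ordinary beamforming does not produce. The scheme gives the exact sum DoF for every $L$ and every integer ratio $\frac NM=K-\gamma$ with $3\le\gamma\le\sqrt{K/2}$, and with $3\le\gamma\le\sqrt K$ for single-antenna users. For all $M\le N<KM$ it attains at least a fraction $\frac{25}{27}-\frac7K$ of the genie-aided upper bound. Both results hold for almost every static channel and for i.i.d. fading. We do not determine the exact DoF for all antenna ratios.
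\end{abstract}

\section{Introduction}
A relay that serves two users in opposite directions need not decode either of them. It can forward the sum of their signals, and each user can remove its own contribution \cite{Rankov,Zhang}. How much of this gain survives when many multi-antenna users share the relay is a basic question in multiway relaying \cite{Survey}. A standard model has $L$ clusters of $K$ users, with one message for each ordered pair of users in a cluster \cite{Tian,Clustered}. The case $K=2$ is the multi-pair MIMO two-way relay channel (TWRC), and the case $L=1$ is the $K$-user MIMO Y channel.

Work on the degrees of freedom (DoF) of these channels began with signal alignment \cite{Lee}, which was later extended to signal patterns \cite{WangYuan} and to generalized signal alignment (GSA) \cite{GSA,LiuTao}. \textsc{Table} \ref{tab} lists the results closest to ours, with $M$ antennas per user and $N$ at the relay. Networks of at most four users are well understood. In particular, Liu, Tao and Yuan \cite{TwoPair} found the whole DoF region of the two-pair channel for arbitrary antenna numbers. For the Y channel with $K\ge5$, Liu and Tao \cite{GSA,LiuTao} proved a genie-aided upper bound and showed that it is tight for $\frac NM\le2+\frac{4}{K(K-1)}$ and for $\frac NM\ge K-2$. To our knowledge, the exact DoF has not been found at any ratio between these two ranges.

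\begin{table}[t]
\centering
\scriptsize
\caption{DoF Results for MIMO Multiway Relaying with Pairwise Exchange}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
Channel & Antenna configuration & Result & Reference\\ \hline
Three-user Y channel & All & Exact sum DoF & \cite{Lee,Chaaban}\\ \hline
Four-user Y channel & All $N/M$ & Exact sum DoF & \cite{Wang,GSA}\\ \hline
Two-pair TWRC & All & Exact DoF region & \cite{TwoPair}\\ \hline
$K$-user Y channel & $\frac NM\le2+\frac{4}{K(K-1)}$ or $\frac NM\ge K-2$ & Exact sum DoF & \cite{GSA,LiuTao}\\ \hline
$L$ clusters of $K$ users & Particular ranges & Exact sum DoF & \cite{Tian,Clustered}\\ \hline
$L\ge1$ clusters of $K$ users & Integer $\frac NM\in[K-\sqrt{K/2},\,K-3]$ & Exact sum DoF & This paper\\ \hline
$L\ge1$ clusters of $K$ users & $M=1$, $N\in[K-\sqrt K,\,K-3]$ & Exact sum DoF & This paper\\ \hline
$L\ge1$ clusters of $K$ users & $1\le\frac NM<K$ & Within a factor $\frac{25}{27}-\frac7K$ & This paper\\ \hline
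\end{tabular}
\end{table}

This paper determines the DoF at a set of such ratios whose size grows without bound with $K$, and it does so for any number of clusters. The new ingredient is a transmission scheme, which we call \emph{differential signal alignment}. The data are carried by polynomials whose variables are the channel coefficients. Suppose that every user has sent a polynomial and then sends its derivative with respect to a channel coefficient of user $j$. By the product rule, the relay receives the derivative of what it received before, minus the earlier signal of user $j$ on one relay antenna. Using all the coefficients of user $j$, we can therefore place signals of that user in any direction at the relay, including directions that its own antennas cannot reach. We use this freedom to complete many network-coded sums at once. In the range of our exact result, the dimensions that remain unused for such sums are precisely those that the genie-aided bound shows to be unavoidable.

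Signalling along monomials in the channel coefficients is due to Cadambe and Jafar \cite{Cadambe} and, for static channels, to Motahari \emph{et al.} \cite{Motahari}. A receiver that decodes all coefficients of the received polynomial appears in the work of Niesen and Whiting \cite{Niesen}. The derivative plays a role similar to the comparison of two channel states in ergodic alignment \cite{Nazer}, but we know of no earlier precoder that differentiates with respect to the channel. Our alignment condition is that of GSA \cite{GSA}, with differential operators in place of matrices. The converse is the argument of \cite{Wang,WangYuan,LiuTao}, written for $L$ clusters. To fill all relay dimensions we use the theory of non-commutative rank \cite{Fortin,IQS} and an expansion property of products of linear codes. The proof of that property borrows a sumset method of Huizenga \cite{Huizenga} and an argument of Petridis \cite{Petridis}.

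Section II gives the model and Section III states the results. Section IV contains the converse and Section V the scheme. Section VI compares the two bounds, and Section VII concludes. Appendix A proves the expansion property.

Notations: Bold letters denote vectors and matrices, and $(\cdot)^T$ is the transpose. The column space of $\bA$ is $\mathrm{span}(\bA)$. Orthogonal complements refer to the bilinear form $\bx^T\by$. For a subspace $\cX$, $\Sym\cX$ is the space of symmetric matrices with columns in $\cX$. The coordinatewise product of vectors is written $*$. A product of two subspaces always means the span of the products of their elements.

\section{Channel Model}
There are $L\ge1$ clusters of $K\ge2$ users. For any distinct users $i,i'$ in one cluster, user $i$ has an independent uniform message $W_{i,i'}$ of rate $R_{i,i'}$ for user $i'$. There are no direct links, and all nodes are full duplex. At channel use $t$, the multiple access (MAC) phase and the broadcast (BC) phase are described by
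\begin{equation}
\by_R(t)=\sum_{i=1}^{LK}\bH_i(t)\bx_i(t)+\bn_R(t),\qquad
\by_i(t)=\bG_i(t)\bx_R(t)+\bn_i(t),
\end{equation}
where $\bH_i(t)\in\C^{N\times M}$ and $\bG_i(t)\in\C^{M\times N}$. The noise is white with unit variance, and each node has average power at most $P$. A user encodes its own messages, the relay encodes its past observations, and a user decodes from its observations and its own messages.

The channel entries are independent $\mathcal{CN}(0,1)$ variables known to all nodes. In the \emph{static} model they are drawn once, and our statements hold with probability one. In the \emph{fading} model they are drawn anew at each channel use, and power is averaged over the fading. If $C_\Sigma(P)$ is the sum capacity, the optimal sum DoF is
\begin{equation}
d_\Sigma^*=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\end{equation}
Throughout the paper, $M\le N<KM$ and
\begin{equation}
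\beta=\frac NM,\qquad \gamma=K-\beta,\qquad g=KM-N.
\end{equation}

\section{Main Results}
All statements hold in both channel models. With $\beta_0=\lfloor\beta\rfloor$, the genie-aided bound of Section IV reads
\begin{equation}\label{upper}
d_\Sigma^*\le d_{\rm up}:=\frac{2LK(K-1)N}{LK(K-1)+\beta_0(\beta_0-1)}.
\end{equation}

\textit{Theorem 1}: Let $\beta$ be an integer and let $\gamma\ge3$. Suppose that $K\ge\gamma(2\gamma-1)$, or that $M=1$ and $K\ge\gamma^2$. Then
\begin{equation}\label{exact}
d_\Sigma^*=\frac{2LK(K-1)N}{LK(K-1)+\beta(\beta-1)},
\end{equation}
and this value is achieved with the same DoF for all messages.

\textit{Theorem 2}: Let $\eta=\max\big\{0,\,K-\binom{\lfloor\gamma\rfloor+1}{2}\big\}$. For all $M\le N<KM$,
\begin{equation}\label{lower}
d_\Sigma^*\ge\frac{2L\,\big[N(2KM-N+1)-\eta M(M+1)\big]}{L(2KM-N+1)+N-M}.
\end{equation}

\textit{Corollary 1}: For all $L$, $K$ and $M\le N<KM$,
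\begin{equation}
\Big(\frac{25}{27}-\frac7K\Big)d_{\rm up}\le d_\Sigma^*\le d_{\rm up}.
\end{equation}

The theorems are proved in Section V and the corollary in Section VI.

\textit{Remark 1} (\textit{Distance to the cut-set bound}): For the Y channel, \eqref{exact} becomes
\[
KM-d_\Sigma^*=\frac{KM\gamma(\gamma-1)}{K(K-1)+\beta(\beta-1)}.
\]
Since $d_\Sigma^*$ is nondecreasing in $N$, this also controls non-integer ratios. If $\gamma\to\infty$ and $\gamma+1\le\sqrt{K/2}$, then $KM-d_\Sigma^*=(1+o(1))\,\gamma^2M/(2K)$.

\textit{Remark 2} (\textit{Single-antenna users}): If $M=1$ and $K=\binom{\gamma+1}{2}$, then $\eta=0$ and $N(2K-N+1)=K(K-1)$. The bound \eqref{lower} then equals $d_{\rm up}$, which gives a further exact family. For example, six users and a three-antenna relay have exactly $5$ DoF. This was the only Y channel with $M=1$ and $K\le6$ not covered by \cite{LiuTao}.

\textit{Remark 3} (\textit{Comparison with GSA}): Let $L=1$ and let $K\to\infty$ with $\rho=\frac{N}{KM}\in(0,1)$ fixed. The GSA points of \cite[Theorem 3]{LiuTao}, combined with antenna deactivation, give at most $N+O(M)$ DoF, which is asymptotically no more than decode-and-forward. \textit{Theorem 2} gives $(2-\rho)N+O(M)$. For $(K,M,N)=(9,1,6)$, those points give about $7.58$, while the optimum by \textit{Theorem 1} is $144/17\approx8.47$.

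\section{DoF converse}
For $L=1$, the bound \eqref{upper} is due to Liu and Tao \cite{GSA,LiuTao}. We give the proof for general $L$ in both models. All entropies are conditioned on the channel. The block length is $n$, the quantity $\epsilon_n$ vanishes as $n\to\infty$, and $O(n)$ has a constant independent of $P$.

Choose a set $S$ of $\beta_0$ users in one cluster, and order all users so that those of $S$ come last. Split the messages into three groups:
\begin{itemize}
\item $\mathcal S$, the messages with both ends in $S$;
\item $\mathcal G$, the remaining messages whose sender precedes the recipient;
\item $\mathcal U$, the remaining messages whose recipient precedes the sender.
\end{itemize}
The observations of each user are a degraded version of $\by_R^n$. By Fano's inequality, $\by_R^n$ and the outgoing messages of a user determine its incoming messages, up to entropy $n\epsilon_n$. Apply this to the users outside $S$, in order. The outgoing messages of each such user lie in $\mathcal G$ or have already been decoded. Hence
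\begin{equation}\label{c1}
H(\mathcal U\mid\by_R^n,\mathcal G)\le n\epsilon_n.
\end{equation}

Given $\mathcal G$ and $\mathcal U$, the signals of all users outside $S$ can be subtracted. The joint channel matrix of $S$ has full column rank, so zero forcing yields $\tilde\bx_i=\bx_i+\tilde\bn_i$ for each $i\in S$. Let $W_i$ collect the messages of user $i$, and put $\by'=\bH_i\bx_i+\bn'$, where $\bn'$ is an independent copy of $\bn_R$. The relay can decode $W_i$ if it knows all other messages, so $H(W_i\mid\by'^{\,n})\le n\epsilon_n$. Therefore
\begin{align}
H(W_i\mid\tilde\bx_i^n)&\le n\epsilon_n+I(W_i;\by'^{\,n}\mid\tilde\bx_i^n)\nonumber\\
&\le n\epsilon_n+h\big((\bn'-\bH_i\tilde\bn_i)^n\big)-h(\bn'^{\,n})=n\epsilon_n+O(n).\label{c2}
\end{align}
In the fading model, the last step uses the finite logarithmic moment of the norm of the pseudoinverse of a Gaussian matrix. Together, \eqref{c1} and \eqref{c2} give
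\begin{equation}\label{c3}
H(\mathcal U,\mathcal S)\le I(\mathcal U,\mathcal S;\by_R^n\mid\mathcal G)+n\epsilon_n+O(n)\le nN\log P+n\epsilon_n+O(n).
\end{equation}

Now choose $S$ and the order uniformly at random. A given message lies in $\mathcal S$ with probability $q=\frac{\beta_0(\beta_0-1)}{LK(K-1)}$ and in $\mathcal U$ with probability $\frac{1-q}2$. Averaging \eqref{c3} gives $\frac{1+q}{2}d_\Sigma^*\le N$, which is \eqref{upper}.

\section{DoF achievability}
We begin with an example. We then show that identities between polynomials can be realized on the noisy channel, describe the general precoder, and apply it to the two theorems.

Write $\bH=[\bH_1\ \cdots\ \bH_{LK}]$. Its column $\bh_a$ belongs to user antenna $a$, and its entries are $h_{ra}$. In the design of the scheme these entries are indeterminates, and $\partial_{ra}=\partial/\partial h_{ra}$. In one \emph{slot}, each antenna $a$ sends a polynomial $x_a$, and the relay obtains the vector of polynomials $\sum_a\bh_ax_a$. All differentiation is formal and is done before a polynomial is evaluated at the actual channel.

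\subsection{An example with $(L,K,M,N)=(1,6,1,3)$}
User $a$ has a data polynomial $s_{ab}$ for each user $b\ne a$. Let $\bS=(s_{ab})$, with zero diagonal. The relay wants the $15$ sums that form the symmetric matrix $\bA=\bS+\bS^T$.

User $a$ first computes $\by_a=\sum_b\bh_bs_{ab}$ and sends the three entries $y_{ra}$ of this vector in three slots. The relay obtains the three columns $\mathbf b_r=\sum_a\bh_ay_{ra}$ of $\bB=\bH\bS\bH^T$. Let $\mathbf e_r$ denote a unit vector. The product rule gives
\begin{equation}\label{leibniz}
\sum_a\bh_a\,\partial_{rj}y_{ra}=\partial_{rj}\mathbf b_r-\mathbf e_r\,y_{rj}.
\end{equation}
For $j=4,5,6$ we use one more slot, in which user $a$ sends $s_{aj}-\sum_r\partial_{rj}y_{ra}$. Summing \eqref{leibniz} over $r$ shows that the relay obtains
\begin{equation}\label{key}
\sum_a\bh_a\Big(s_{aj}-\sum_r\partial_{rj}y_{ra}\Big)
=\sum_a\bh_as_{aj}+\by_j-\sum_r\partial_{rj}\mathbf b_r
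=\bH\bA\mathbf e_j-\sum_r\partial_{rj}\mathbf b_r.
\end{equation}
Although user $j$ has only one antenna, the whole vector $\by_j$ has appeared at the relay, and it completes each $s_{aj}$ to $s_{aj}+s_{ja}$.

The relay can compute the last term of \eqref{key}, so it knows three columns of $\bH\bA$. It also knows $\bH\bA\bH^T=\bB+\bB^T$, which determines the other three columns. Finally, $\bH\bA$ determines $\bA$. To see this, let the columns of $\mathbf X$ be a basis of the null space of $\bH$. If $\bH\bA=\mathbf0$, then $\bA=\mathbf X\mathbf Q\mathbf X^T$ for a symmetric $3\times3$ matrix $\mathbf Q$. The zero diagonal of $\bA$ says that the conic $\mathbf Q$ passes through the six rows of $\mathbf X$. Six general points lie on no conic, so $\mathbf Q=\mathbf0$.

Thus $30$ data polynomials are exchanged in $6$ slots, which meets $d_{\rm up}=5$. Of the $18$ received dimensions, $15$ carry the sums and $3$ carry the antisymmetric part of $\bB$.

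\subsection{From polynomials to DoF}
A \emph{link} joins two users of one cluster and carries one data polynomial in each direction. Consider $D$ links, and let $\mathbf u_i$ be the data vector of user $i$. Let $\mathbf J_i$ be the $0/1$ matrix for which $\sum_i\mathbf J_i\mathbf u_i$ is the vector of the $D$ link sums. A \emph{polynomial scheme with $n$ slots} consists of matrices $\bV_i$ and $\boldsymbol\Psi$ of linear differential operators such that
\begin{equation}\label{scheme}
\boldsymbol\Psi\,(\mathbf I_n\otimes\bH_i)\,\bV_i=\mathbf J_i\quad\text{for all }i.
\end{equation}
The coefficients of $\bV_i$ are required to lie in $\Z[\bH]$, and those of $\boldsymbol\Psi$ in $\mathbb Q(\bH)$.

\textit{Lemma 1}: Given a polynomial scheme with $n$ slots, all links can simultaneously carry $1/n$ DoF in each direction. In particular, $d_\Sigma^*\ge2D/n$.

\begin{IEEEproof}
In the MAC phase, user $i$ sends $\bV_i\mathbf u_i$, and the relay applies $\boldsymbol\Psi$ to obtain the vector $\mathbf w$ of link sums.

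For the BC phase, let $\dagger$ be the formal transpose. It transposes matrices, reverses compositions, fixes functions and changes the sign of each $\partial_{ra}$. By \eqref{scheme},
\[
\bV_i^\dagger(\mathbf I_n\otimes\bH_i^T)\boldsymbol\Psi^\dagger=\mathbf J_i^T.
\]
Choose a nonzero $\lambda\in\Z[\bH]$ such that the operator $\boldsymbol\Psi^\dagger\lambda$ has coefficients in $\Z[\bH]$. A high power of a common denominator has this property. We now read the indeterminates $\bH_i$ as $\bG_i^T$, and the relay sends $\boldsymbol\Psi^\dagger(\lambda\mathbf w)$. User $i$ applies $\bV_i^\dagger$ and obtains $\lambda\mathbf J_i^T\mathbf w$. It divides by $\lambda$ and subtracts its own data.

It remains to convey the polynomials through the noise. Let $\nu_\ell$ be the number of monomials of degree at most $\ell$. Take data polynomials of degree at most $\ell$, with coefficients of size $O(Q)$. All transmitted and received polynomials then have coefficients of size $O(Q)$ and degree at most $\ell+c_0$, where $c_0$ does not depend on $\ell$. Put $\nu=\nu_{\ell+c_0}$ and fix $\varepsilon>0$. Each antenna sends the value of its polynomial at the current channel, scaled by a small constant times $\sqrt P/Q$. This meets the power constraint.

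\emph{Static model.} Draw the data coefficients uniformly from $\{1,\dots,Q\}$, and spend one channel use per slot. We apply Kleinbock's theorem \cite[Theorem 1.1]{Kleinbock} to the monomial map. It states that for almost every $\bH$ there is $c>0$ such that
\[
|f(\bH)|\ge c\,\|f\|^{-(\nu-2)/2-\varepsilon}
\]
for every nonzero integer polynomial $f$ of degree at most $\ell+c_0$. Here $\|f\|$ is the largest absolute value of a coefficient. With $Q=\lfloor P^{1/(\nu+4\varepsilon)}\rfloor$, the minimum distance at every receive antenna is at least of order $\sqrt P\,Q^{-\nu/2-\varepsilon}\ge Q^\varepsilon$. Each received polynomial is therefore detected with vanishing error probability as $P\to\infty$. A data polynomial carries $\nu_\ell\log Q$ bits in $n$ channel uses.

\emph{Fading model.} Draw the real and imaginary parts of the data coefficients uniformly from $\{1,\dots,Q\}$, with $Q=\lfloor P^{1/2-\varepsilon}\rfloor$. Spend $\nu$ channel uses per slot. Each receive antenna then has noisy values of its polynomial at $\nu$ independent points. The interpolation matrix is invertible almost surely and does not depend on $P$. Since $\sqrt P/Q\to\infty$, interpolation followed by rounding has vanishing error probability. A data polynomial carries $2\nu_\ell\log Q$ bits in $n\nu$ channel uses.

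In both models, the relay forwards each block during the next one, and sends zero if its estimate of $\mathbf w$ is out of range. By Fano's inequality, the mutual information between a data polynomial and its final estimate is a fraction $1-o(1)$ of its entropy. An outer code across blocks achieves this rate. Letting $\varepsilon\to0$ and $\ell\to\infty$, so that $\nu_\ell/\nu\to1$, completes the proof.
\end{IEEEproof}

\subsection{The general precoder}
Let $\Gamma$ be a set of unordered pairs of antennas, where the two antennas of each pair belong to different users of one cluster. Let $\cA(\Gamma)$ be the space of symmetric matrices supported on $\Gamma$. For a complex matrix $\bH$ and a rational number $\theta>0$, call $(\bH,\Gamma)$ \emph{$\theta$-spread} if every subspace $\cV\subseteq\C^N$ satisfies
\begin{equation}\label{spread}
\dim\big\{\bA\in\cA(\Gamma):\ \bH\bA\bH^T=\mathbf0,\ \mathrm{span}(\bH\bA)\subseteq\cV\big\}\le\theta\dim\cV.
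\end{equation}
The next lemma needs this property at only one matrix $\bH$, which we are free to choose.

\textit{Lemma 2}: If $(\bH,\Gamma)$ is $\theta$-spread for some complex $\bH$, then every pair in $\Gamma$ can simultaneously carry $\big(\theta+N-\frac{M-1}2\big)^{-1}$ DoF in each direction.

\begin{IEEEproof}
We construct a polynomial scheme from $p$ copies of $\Gamma$.

Step 1 (Combining vectors): We use the following theorem on non-commutative rank \cite{Fortin,IQS}. Let $\mathcal T$ be a linear space of maps between two finite-dimensional complex spaces. If $\dim\mathcal T(\cZ)\ge\dim\cZ$ for every subspace $\cZ$ of the domain, then $\mathcal T\otimes\C^{k\times k}$ contains an injective map for some $k$.

Let $\cA_0=\{\bA\in\cA(\Gamma):\bH\bA\bH^T=\mathbf0\}$. Let $\mathcal T_0$ be the space of maps $\bA\mapsto\bH\bA\boldsymbol\pi$ on $\cA_0$, where $\boldsymbol\pi$ ranges over all complex vectors. By \eqref{spread}, $\dim\cZ\le\theta\dim\mathcal T_0(\cZ)$ for every $\cZ\subseteq\cA_0$.

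Write $\theta=\theta_1/\theta_2$ with positive integers $\theta_1,\theta_2$ and $\theta_2$ even, and put $\mathcal T=\mathcal T_0\otimes\C^{\theta_1\times\theta_2}$. Given a subspace $\cZ'\subseteq\cA_0^{\theta_2}$, let $\cZ$ be the span of its components. Then $\mathcal T(\cZ')=\mathcal T_0(\cZ)^{\theta_1}$, whose dimension is at least $\theta_2\dim\cZ\ge\dim\cZ'$. The theorem thus provides an even $p$ and vectors $\boldsymbol\pi_{c,k}$, for $1\le c\le p$ and $1\le k\le\theta p$, such that
\begin{equation}\label{map}
(\bA_1,\dots,\bA_p)\mapsto\Big(\big(\bH\bA_c\bH^T\big)_c,\ \Big(\sum_c\bH\bA_c\boldsymbol\pi_{c,k}\Big)_k\Big)
\end{equation}
is injective on $\cA(\Gamma)^p$. Injectivity is the nonvanishing of a minor. We may therefore take the $\boldsymbol\pi_{c,k}$ to be integer vectors. When $\bH$ is regarded as indeterminate again, \eqref{map} has a left inverse over $\mathbb Q(\bH)$.

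Step 2 (Symbol matrices): For each copy $c$ we form a square matrix $\bS_c$ indexed by the user antennas. For $\{a,b\}\in\Gamma$, its entry $(a,b)$ is $\Delta u^{(c)}_{ab}$. Here $u^{(c)}_{ab}$ is a data polynomial of the owner of $a$, and $\Delta$ is a fixed polynomial defined below. The $M\times M$ diagonal block of user $i$ is an antisymmetric matrix $\bZ_{i,c}$ chosen by that user. All other entries vanish. Thus $\bA_c=\bS_c+\bS_c^T$ is supported on $\Gamma$, and its entries are $\Delta$ times the link sums.

Put $\bY_c=\bH\bS_c^T$. Column $a$ of $\bY_c$ depends only on the data of the owner of $a$. For odd $c$, we choose the diagonal blocks so that
\begin{equation}\label{shift}
[\bY_c]_{r,a}+[\bY_{c+1}]_{r+1,a}=0\qquad\text{for all $a$ and all }1\le r<M.
\end{equation}
For user $i$, these are $M(M-1)$ linear equations in the $M(M-1)$ free entries of $\bZ=\bZ_{i,c}$ and $\bZ'=\bZ_{i,c+1}$.

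The determinant $\Delta_i$ of this system is a nonzero polynomial. Indeed, at $\bH_i=[\mathbf I_M\ \mathbf0]^T$ the homogeneous system is $Z_{a,r}+Z'_{a,r+1}=0$ for $a\le M$ and $r<M$. For $a,r<M$, antisymmetry gives
\[
Z'_{a,r+1}=-Z_{a,r}=Z_{r,a}=-Z'_{r,a+1}=Z'_{a+1,r}.
\]
So $\bZ'$ is a Hankel matrix, hence symmetric, hence zero. Then the first $M-1$ columns of $\bZ$ vanish, and $\bZ=\mathbf0$.

Take $\Delta=\prod_i\Delta_i$, with $\Delta=1$ if $M=1$. By Cramer's rule, the diagonal blocks are linear in the data of their owner, with coefficients in $\Z[\bH]$.

Step 3 (Basic slots): In slot $(c,r)$, antenna $a$ sends $[\bY_c]_{r,a}$. The relay obtains column $r$ of $\bB_c=\bH\bS_c\bH^T$, which we call $\mathbf b_{c,r}$. By \eqref{shift}, the slots with $c$ odd and $r<M$ duplicate other slots up to sign, and we omit them. This step takes $p\big(N-\frac{M-1}{2}\big)$ slots.

Step 4 (Derivative slots): For $1\le k\le\theta p$, antenna $a$ sends
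\[
\sum_{c,j}[\boldsymbol\pi_{c,k}]_j\Big([\bS_c]_{a,j}-\sum_{r=1}^N\partial_{rj}[\bY_c]_{r,a}\Big).
\]
The computation \eqref{key} is valid for any symbol matrix. Hence the relay obtains
\[
\sum_c\bH\bA_c\boldsymbol\pi_{c,k}-\sum_{c,j,r}[\boldsymbol\pi_{c,k}]_j\,\partial_{rj}\mathbf b_{c,r}.
\]

Step 5 (Decoding): The relay cancels the second term using Step 3, and it computes $\bH\bA_c\bH^T=\bB_c+\bB_c^T$. It now has the right side of \eqref{map}. Applying the left inverse and dividing by $\Delta$ gives all link sums. These operations define $\boldsymbol\Psi$, and \eqref{scheme} holds because the data were arbitrary polynomials.

The scheme has $p\big(\theta+N-\frac{M-1}2\big)$ slots and $p$ links for each pair in $\Gamma$. The claim follows from \textit{Lemma 1}.
\end{IEEEproof}

All clusters share the basic slots, and it is enough to check \eqref{spread} for one cluster.

\textit{Lemma 3}: Let $\bH_0\in\C^{N\times KM}$, and suppose that $(\bH_0,\Gamma_0)$ is $\theta_0$-spread for a single cluster. Then for $L$ clusters,
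\begin{equation}\label{master}
d_\Sigma^*\ge\frac{4L|\Gamma_0|}{L(2\theta_0+N+1)+N-M},
\end{equation}
with the same DoF for every pair of antennas used.

\begin{IEEEproof}
Give each cluster the matrix $\bH_0$ and the set $\Gamma_0$, and let $v=\dim\cV$. A matrix in the set \eqref{spread} is block diagonal, with one block $\bA^{(l)}$ per cluster, and $\mathrm{span}(\bH_0\bA^{(l)})\subseteq\cV$. The $L$ matrices $\bH_0\bA^{(l)}\bH_0^T$ lie in $\Sym\cV$ and sum to zero. They therefore range over at most $(L-1)\binom{v+1}{2}\le(L-1)\frac{N+1}{2}v$ dimensions. The subspace on which all of them vanish has dimension at most $L\theta_0v$. So \eqref{spread} holds with $\theta=L\theta_0+(L-1)\frac{N+1}2$, and \textit{Lemma 2} gives \eqref{master}.
\end{IEEEproof}

In the rest of this section we work with one cluster. We choose $\bH_0$ of rank $N$ by prescribing its null space $\cX\subseteq\C^{KM}$, which has dimension $g$. Let $\mathcal D$ be the space of symmetric matrices that are block diagonal with one $M\times M$ block per user, and let $\mathrm{diag}$ be the projection onto $\mathcal D$. Then $\dim\mathcal D=K\binom{M+1}2$. We also write $\C^{KM}$ as a sum of $M$ copies of $\C^K$, where copy $\alpha$ collects antenna $\alpha$ of every user.

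\subsection{All antenna ratios (Proof of Theorem 2)}
Take $\cX=\bigoplus_{\alpha=1}^M\cX_\alpha$, where the $\cX_\alpha\subseteq\C^K$ are general subspaces of dimensions $\gamma_\alpha\in\{\lfloor\gamma\rfloor,\lceil\gamma\rceil\}$ summing to $g$. Then
\[
\mathrm{diag}(\Sym\cX)=\bigoplus_{\alpha\le\alpha'}\cX_\alpha*\cX_{\alpha'}.
\]
Each summand consists of the values at $K$ general points of all quadratic forms in $\gamma_\alpha$ variables, or of all bilinear forms in $\gamma_\alpha$ and $\gamma_{\alpha'}$ variables. General points impose independent conditions on a space of polynomials until no polynomial is left. So the summand has dimension $\min\{K,\binom{\gamma_\alpha+1}2\}$ or $\min\{K,\gamma_\alpha\gamma_{\alpha'}\}$, which is at least $K-\eta$ in both cases.

Consider the map $\bA\mapsto\bH_0\bA$ on symmetric matrices with zero diagonal blocks. Its kernel is the kernel of $\mathrm{diag}$ on $\Sym\cX$. Its rank is therefore at least
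\[
\binom K2M^2-\binom{g+1}2+(K-\eta)\binom{M+1}2=\frac{N(2KM-N+1)-\eta M(M+1)}{2}.
\]
Choose $\Gamma_0$ so that $|\Gamma_0|$ equals this rank and the map is injective on $\cA(\Gamma_0)$.

A matrix $\bA$ in the set \eqref{spread} is now determined by $\bH_0\bA$, which has its columns in $\cV$ and its rows in $\cX$. Such matrices form a space of dimension $g\dim\cV$. Hence $(\bH_0,\Gamma_0)$ is $g$-spread. Since $2g+N+1=2KM-N+1$, the bound \eqref{master} gives \eqref{lower}.

\subsection{Integer ratios close to $K$ (Proof of Theorem 1)}
Here $\Gamma_0$ consists of all $\binom K2M^2$ pairs. The value $\theta_0=g$ is then too large, because the zero diagonal blocks make some received dimensions redundant. The number of these dimensions is
\[
\kappa=K\binom{M+1}2-\binom{g+1}{2}.
\]
The following lemma, proved in Appendix A, allows us to remove all of them.

\textit{Lemma 4}: Under the hypotheses of \textit{Theorem 1}, there is a subspace $\cX\subseteq\C^{KM}$ of dimension $g$ with the following property. Let
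\[
\mathcal C=\{\mathbf C\in\mathcal D:\bx^T\mathbf C\bx'=0\text{ for all }\bx,\bx'\in\cX\}.
\]
Then every subspace $\cZ\subseteq\mathcal C$ satisfies $N\dim\cZ\le\kappa\dim(\cZ\cX)$.

Let $\bH_0$ have this null space. Fix $\cV\subseteq\C^N$ of dimension $v$, and let $\cX'$ be its preimage under $\bH_0$, of dimension $g+v$. A symmetric $\bA$ has $\mathrm{span}(\bH_0\bA)\subseteq\cV$ exactly when $\bA\in\Sym\cX'$. It also has $\bH_0\bA\bH_0^T=\mathbf0$ exactly when its image in $\Sym(\cX'/\cX)$ vanishes. The matrices with both properties form the space
\[
\mathcal B=\mathrm{span}\{\bx\by^T+\by\bx^T:\bx\in\cX,\ \by\in\cX'\},\qquad\dim\mathcal B=\binom{g+1}2+gv.
\]
The set in \eqref{spread} is the kernel of $\mathrm{diag}$ on $\mathcal B$.

Let $\cZ\subseteq\mathcal D$ be the annihilator of $\mathrm{diag}(\mathcal B)$ under the trace pairing. Then $\cZ\subseteq\mathcal C$ and $\cZ\cX\subseteq\cX'^\perp$. The latter space has dimension $N-v$, so \textit{Lemma 4} gives $\dim\cZ\le\kappa(1-v/N)$. The kernel thus has dimension
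\[
\dim\mathcal B-\dim\mathcal D+\dim\cZ=gv-\kappa+\dim\cZ\le\Big(g-\frac\kappa N\Big)v.
\]
Hence $(\bH_0,\Gamma_0)$ is $\theta_0$-spread with $\theta_0=g-\kappa/N$. Using $g+N=KM$, we find
\[
2\theta_0+N+1=\frac{(g+N)(g+N+1)-KM(M+1)}{N}=\frac{K(K-1)M^2}{N}.
\]
In particular $\theta_0>0$, since $N\le(K-3)M$. Substituting in \eqref{master} gives
\[
d_\Sigma^*\ge\frac{2LK(K-1)M^2N}{LK(K-1)M^2+N(N-M)}=d_{\rm up}.
\]
Any two users of a cluster are joined by $M^2$ pairs of antennas, so all messages have the same DoF. Together with \eqref{upper}, this proves \textit{Theorem 1}.

\section{Gap to the Upper Bound (Proof of Corollary 1)}
The claim is trivial for $K\le7$, so let $K\ge8$ and put $\rho=\beta/K$. The right side of \eqref{lower} equals
\[
(1-\xi)\,\frac{2N}{1+A/L},\qquad A=\frac{N-M}{2KM-N+1},\qquad\xi=\frac{\eta M(M+1)}{N(2KM-N+1)}.
\]
Clearly $A\le\rho/(2-\rho)$. If $\eta>0$, then $\lfloor\gamma\rfloor(\lfloor\gamma\rfloor+1)<2K$. Since also $\lfloor\gamma\rfloor+1\le K$, we have $\gamma^2\le3K$, and
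\[
\xi\le\frac{2KM^2}{(K^2-\gamma^2)M^2}\le\frac2{K-3}\le\frac4K.
\]

On the other hand, $d_{\rm up}=2N/(1+B/L)$ with
\[
B=\frac{\beta_0(\beta_0-1)}{K(K-1)}\ge\frac{\beta^2-3\beta}{K^2}\ge\rho^2-\frac3K.
\]
Because $\rho/(2-\rho)\ge\rho^2$, the quotient $(L+\rho^2)/(L+\frac{\rho}{2-\rho})$ is smallest at $L=1$. Therefore
\[
\frac{d_\Sigma^*}{d_{\rm up}}\ge\Big(1-\frac4K\Big)\Big(\frac{(1+\rho^2)(2-\rho)}2-\frac3K\Big).
\]
On $[0,1]$, the polynomial $(1+\rho^2)(2-\rho)/2$ has minimum $25/27$, attained at $\rho=1/3$. The corollary follows.

\section{Conclusion}
We have shown that differentiating the transmitted polynomials with respect to the channel lets a relay form sums for many pairs of users at a small common cost. This gives the exact sum DoF of the MIMO Y channel and its clustered version at all integer ratios $N/M$ between $K-\sqrt{K/2}$ and $K-3$. At every ratio from $1$ to $K$, it comes within a factor $25/27-7/K$ of the upper bound.

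The exact DoF at the other ratios remains open. When $\gamma^2$ is much larger than $K$, there are nonzero matrices in $\Sym\cX$ with zero diagonal blocks, and our slots cannot detect them. We do not know whether a different scheme can recover them at no cost, or whether a stronger converse applies. Our results also rely on exact channel knowledge and on polynomials of large degree, so they give no guarantee at moderate signal-to-noise ratio.

\section*{Appendix A\\ Proof of Lemma 4}
Put $\kappa_0=K-\binom{\gamma+1}2$ and $\kappa_1=K-\gamma^2$. Since $g=\gamma M$, we have $\kappa=M\kappa_0+\binom M2\kappa_1$. Call a pair $(\cX_1,\cX_2)$ of $\gamma$-dimensional subspaces of $\C^K$ \emph{$k$-expanding} if
\begin{equation}\label{expand}
\beta\dim\cZ\le k\dim(\cZ*\cX_2)\quad\text{for all subspaces }\cZ\subseteq(\cX_1*\cX_2)^\perp.
\end{equation}
This property is Zariski open. Indeed, for each dimension of $\cZ$, a violation is a closed condition on $(\cX_1,\cX_2,\cZ)$, and $\cZ$ ranges over a projective variety.

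\textit{Lemma 5}: If $\gamma\ge3$ and $K\ge\gamma^2$, then some pair of the form $(\cX_1,\cX_1)$ is $\kappa_0$-expanding.

\textit{Lemma 6}: If $\gamma\ge3$ and $K\ge\gamma(2\gamma-1)$, then some pair $(\cX_1,\cX_2)$ is $\kappa_1$-expanding.

We first deduce \textit{Lemma 4}. Grassmannians are irreducible, so we can choose $\cX_1,\dots,\cX_M$ such that every $(\cX_\alpha,\cX_\alpha)$ is $\kappa_0$-expanding and every $(\cX_\alpha,\cX_{\alpha'})$ with $\alpha\ne\alpha'$ is $\kappa_1$-expanding. \textit{Lemma 6} is needed only when $M\ge2$. Let $\cX=\bigoplus_\alpha\cX_\alpha$. Collecting the $(\alpha,\alpha')$ entries of the $K$ blocks into one vector identifies $\mathcal C$ with $\bigoplus_{\alpha\le\alpha'}(\cX_\alpha*\cX_{\alpha'})^\perp$.

Let $\mathbf T$ be the diagonal matrix that multiplies antenna $\alpha$ of every user by $\tau^{2^\alpha}$. As $\mathbf T\cX=\cX$, replacing $\cZ$ by $\mathbf T\cZ\mathbf T$ changes neither $\dim\cZ$ nor $\dim(\cZ\cX)$. The summands of $\mathcal C$ are scaled by distinct powers of $\tau$. So the limit of $\mathbf T\cZ\mathbf T$ as $\tau\to0$ is a direct sum of subspaces $\cZ_{\alpha\alpha'}=\cZ_{\alpha'\alpha}$ of the summands. Passing to the limit cannot increase $\dim(\cZ\cX)$, and we may assume that $\cZ$ has this form.

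Then $\cZ\cX=\bigoplus_\alpha\mathcal U_\alpha$, where $\mathcal U_\alpha=\sum_{\alpha'}\cZ_{\alpha\alpha'}*\cX_{\alpha'}$. By \eqref{expand},
\[
\beta\dim\cZ_{\alpha\alpha}\le\kappa_0\dim\mathcal U_\alpha,\qquad
\beta\dim\cZ_{\alpha\alpha'}\le\frac{\kappa_1}2\big(\dim\mathcal U_\alpha+\dim\mathcal U_{\alpha'}\big)\quad(\alpha<\alpha').
\]
Summing gives $\beta\dim\cZ\le\big(\kappa_0+\frac{M-1}2\kappa_1\big)\dim(\cZ\cX)=\frac\kappa M\dim(\cZ\cX)$, which is \textit{Lemma 4}.

\begin{IEEEproof}[Proof of Lemma 5]
Let $\delta=\binom\gamma2$, so that $\beta=\kappa_0+\delta$. The hypothesis says that $\kappa_0=m\delta+e$ with $m\ge1$ and $0\le e<\delta$.

Step 1 (A curve): We use a determinantal plane curve; see \cite{Beauville} for background. Let $\Phi$ be a general $\gamma\times\gamma$ matrix of linear forms on $\mathbb P^2$. Matrices of corank at least two have codimension four. Hence $\det\Phi=0$ is a smooth, and therefore irreducible, curve $C$ of genus $\binom{\gamma-1}2$, along which $\Phi$ has corank one. The cokernel in
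\[
0\to\cO(-1)^\gamma\xrightarrow{\ \Phi\ }\cO^\gamma\to\cL\to0
\]
is a globally generated line bundle on $C$, with $h^0(\cL)=\gamma$ and $h^1(\cL)=0$. By Riemann--Roch its degree is $\delta$.

The symmetric square of this resolution is
\[
0\to\cO(-2)^{\binom\gamma2}\to\cO(-1)^{\gamma^2}\to\cO^{\binom{\gamma+1}2}\to\cL^2\to0.
\]
It is exact because $\Phi$ is locally equivalent to a diagonal matrix with at most one entry different from $1$. The sheaves $\cO(-1)$ and $\cO(-2)$ have no cohomology on $\mathbb P^2$. So $H^0(\cL^2)=\Sym H^0(\cL)$ and $H^1(\cL^2)=0$.

Step 2 (The code): Let $D$ be the sum of $K$ general points of $C$, and trivialize $\cL$ at these points. Let $\cX_1$ be the space of values of $H^0(\cL)$ on $D$. Since $K\ge\binom{\gamma+1}2$, we have $\dim\cX_1=\gamma$ and $\dim(\cX_1*\cX_1)=\binom{\gamma+1}2$.

Put $\cM=\omega_C(D)\otimes\cL^{-2}$, so that $\chi(\cM)=\kappa_0$. As $K$ is at least the genus, $\cM$ is a general line bundle of its degree. Therefore
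\begin{equation}\label{general}
h^0(\cM\otimes\cL^{-j})=\max\{0,\kappa_0-j\delta\}\qquad\text{for }j=0,\ m,\ m+1.
\end{equation}
Taking residues along $D$ maps $H^0(\cM)$ and $H^0(\cM\otimes\cL)$ to $\C^K$, compatibly with multiplication by $H^0(\cL)$. Both maps are injective, since their kernels are dual to $H^1(\cL^2)$ and $H^1(\cL)$. By the residue theorem and \eqref{general}, the image of $H^0(\cM)$ is $(\cX_1*\cX_1)^\perp$.

Choose $w_0,w_1\in H^0(\cL)$ without a common zero. The function $z=w_1/w_0$ defines a map $\pi:C\to\mathbb P^1$ of degree $\delta$, so the function field $F$ of $C$ has degree $\delta$ over $\C(z)$. Let $\cW=H^0(\cL)/w_0\subset F$, which contains $1$ and $z$. View a nonzero subspace $\cZ\subseteq H^0(\cM)$ inside $F$, by dividing by a fixed section. We must show that
\begin{equation}\label{goal}
\dim(\cZ\cW)-\dim\cZ\ge\frac{\delta}{\kappa_0}\dim\cZ.
\end{equation}

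Step 3 (Three estimates): Let $E$ and $W$ be the $\C(z)$-spans of $\cZ$ and $\cW$. Let $r$ and $r'$ be the dimensions of $E$ and $EW$ over $\C(z)$. We claim that
\begin{equation}\label{three}
\dim\cZ\le mr+\min\{r,e\},\qquad\dim(\cZ\cW)\ge\dim\cZ+r',\qquad r'\ge\sqrt{\delta r}.
\end{equation}

For the first estimate, \eqref{general} gives $\pi_*\cM=\cO(m)^e\oplus\cO(m-1)^{\delta-e}$. The sections in $\cZ$ generate a subsheaf of rank $r$. This subsheaf injects into the sum of some $r$ of the summands, which has at most $mr+\min\{r,e\}$ independent sections.

For the second, let $\cZ_j=\cZ+z\cZ+\dots+z^j\cZ$. Multiplication by $z$ maps $\cZ_j/\cZ_{j-1}$ onto $\cZ_{j+1}/\cZ_j$, so the increments of $\dim\cZ_j$ do not increase. Since $\dim\cZ_j\ge(j+1)r$ for all $j$, the first increment is at least $r$. Now $\cZ_1\subseteq\cZ\cW\cap E$, and $\cZ\cW$ contains $r'-r$ further elements that are independent modulo $E$.

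The third estimate is Petridis' argument \cite{Petridis}, in its form for subspaces \cite{Lecouvey}. In this paragraph, spans and dimensions are taken over $\C(z)$. Since $H^1(\cL)=0$, the bundle $\pi_*\cL^2=(\pi_*\cL)(1)$ is globally generated, and so $WW=F$. Choose a nonzero subspace $X\subseteq E$ that minimizes $\mu=\dim(XW)/\dim X$. Then $\mu\le r'/r$. Let $y_1,y_2,\dots$ be a basis of $W$, let $W_k$ be the span of its first $k$ elements, and let $X_k=\{x\in X:xy_k\in XW_{k-1}\}$. In passing from $k-1$ to $k$, the dimension of $XW_k$ grows by $\dim X-\dim X_k$. The dimension of $XWW_k$ grows by at most
\[
\dim(XW)-\dim(X_kW)\le\mu(\dim X-\dim X_k).
\]
Hence $\delta=\dim(XWW)\le\mu\dim(XW)=\mu^2\dim X\le r'^2/r$.

Step 4 (Conclusion): Put $x=r/\delta\le1$, $\tau=e/\delta$ and $s=\min\{x,\tau\}$. Then $s\le m\sqrt x$ and $s\le\tau$, so
\[
mx+s=mx+s(1-\sqrt x)+s\sqrt x\le(m+\tau)\sqrt x.
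\]
By \eqref{three}, this gives $\dim\cZ\le\kappa_0\sqrt x\le\kappa_0r'/\delta$, and \eqref{goal} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma 6]
We follow the approach of Huizenga \cite{Huizenga}, who reduces such multiplication problems to sumsets. Now let $\delta=\gamma(\gamma-1)$, so that $\beta=\kappa_1+\delta$. The hypothesis says that $\kappa_1=m\delta+e$ with $m\ge1$ and $0\le e<\delta$. Let $\mathcal P_j$ be the space of polynomials in $t$ of degree less than $j$. Consider two Zariski open conditions on a $\gamma$-dimensional subspace $\cW\subseteq\mathcal P_{\delta+1}$:
\begin{enumerate}
\item $\mathcal P_\gamma\cW=\mathcal P_{\gamma^2}$;
\item $\dim(\cZ\cW)\ge(1+\delta/\kappa_1)\dim\cZ$ for all subspaces $\cZ\subseteq\mathcal P_{\kappa_1}$.
\end{enumerate}

The first condition holds for the span of $1,t^\gamma,\dots,t^{\gamma(\gamma-1)}$. We show that the second holds whenever $\cW$ contains $1$, $t^e$ and $t^\delta$, which is possible because $\gamma\ge3$.

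Let $Y$ be the set of degrees of the nonzero elements of $\cZ$, so that $|Y|=\dim\cZ$. Let $\bar Y$ be its image in $\Z/\delta\Z$, and put $s=|(\bar Y+e)\setminus\bar Y|$. The degrees occurring in $\cZ\cW$ include $Y$, $Y+e$ and $Y+\delta$. The set $Y+\delta$ supplies a degree outside $Y$ in each class of $\bar Y$, and $Y+e$ does so in $s$ further classes. Thus
\[
\dim(\cZ\cW)-\dim\cZ\ge|\bar Y|+s.
\]

Under the rotation $x\mapsto x+e$, the set $\bar Y$ splits into full orbits and $s$ maximal arcs. A residue lies in $[0,e)$ exactly when the step leading to it wraps around. So a full orbit of length $k$ has $ke/\delta$ such residues, and an arc of length $k$ has at most $ke/\delta+1$. A class contains $m+1$ integers of $[0,\kappa_1)$ if its residue lies in $[0,e)$, and $m$ otherwise. Hence
\[
|Y|\le\Big(m+\frac e\delta\Big)|\bar Y|+s\le\frac{\kappa_1}{\delta}\big(|\bar Y|+s\big),
\]
which proves the second condition.

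A general $\cW$ therefore satisfies both conditions. Let $\cX_1$ and $\cX_2$ be the values of $\mathcal P_\gamma$ and $\cW$ at distinct points $t_1,\dots,t_K$. By the first condition, $\cX_1*\cX_2$ is the Reed--Solomon code of dimension $\gamma^2$. Its dual consists of the vectors $(u_kf(t_k))_k$ with $f\in\mathcal P_{\kappa_1}$, where $u_k=\prod_{i\ne k}(t_k-t_i)^{-1}$. The products in $\cZ\cW$ have degree less than $\beta<K$, so evaluation preserves their dimension. The second condition is then \eqref{expand} with $k=\kappa_1$.
\end{IEEEproof}

\end{document}
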